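# Rigorous finite-size analysis of wrapping probabilities in three-dimensional percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bond percolation on the simple-cubic lattice with periodic boundaries and linear size $L$. We prove that at the threshold $p_c$ the wrapping probabilities stay away from 0 and 1, uniformly in $L$, and that the threshold estimates obtained from them converge to $p_c$ as a power of $L$. We also show that the excess cluster number is of order one and that the usual dimensionless ratios stay away from their trivial values. These properties have so far been assumed in Monte Carlo analyses. The proofs start from Feng's path inequality and the infinite-lattice estimates of Guo, Li and Zeng.

## I. Introduction

Since the work of Broadbent and Hammersley [1], locating the threshold $p_c$ has been a basic problem of percolation theory. For the common three-dimensional lattices no exact value is known, and the best estimates come from simulations with periodic boundaries.

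In two dimensions, Pinson [2] derived the critical probabilities that a cluster wraps around a torus, and Newman and Ziff [3] used them to estimate $p_c$. Wang et al. [4] applied this method to the simple-cubic (SC) lattice. Xu, Wang, Lv and Deng [5] extended it to the diamond, body-centered cubic and face-centered cubic lattices, and concluded that wrapping probabilities locate the transition reliably. Their fits assume that these probabilities are nontrivial at $p_c$, and that they rise from 0 to 1 in a window which shrinks as a power of $L$.

Much less has been proved. The wrapping threshold is known to tend to $p_c$ [6], but this gives no information at $p_c$ itself. The correlation-length bound of Ref. [7] is exponential in $|p-p_c|^{-2}$. The finite-size scaling theory of Ref. [8] is conditional in three dimensions, and the rigorous confidence intervals of Ref. [9] use a different, block-based test.

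Very recently, the absence of an infinite cluster at $p_c$ was proved through an inequality conjectured by Kozma and Nitzan [10]. Feng [11] then obtained power-law decay of the one-arm probability, and Guo, Li and Zeng [12] obtained sharp arm and two-point estimates for SC bond percolation. These results join one set to another. Wrapping requires a cluster to return to itself.

The present work supplies this step and proves both assumptions for SC bond percolation. Our constants are not explicit, so we add no digits to the estimates of Refs. [4,5]. What we improve is the status of the method that produced them.

Section II defines the quantities and states the results we use. Section III treats the wrapping probabilities and the estimates of $p_c$. Section IV treats the other quantities at $p_c$, and Sec. V gives a summary.

## II. Studied quantities

We consider bond percolation on $\mathbb Z^3$ and on the torus $\mathbb T_L=(\mathbb Z/L\mathbb Z)^3$, with $V=L^3$ sites. Distances and diameters refer to the maximum norm, and $B(z,n)$ is the box of radius $n$ about $z$. We write $P_p$ for the law and $P=P_{p_c}$. The constants $c,C>0$ may change from line to line, and $L$ is always large enough.

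On the torus we study the following quantities of Ref. [5].

- The wrapping probabilities. A cluster wraps in a direction if it contains a closed path with nonzero winding in that direction. The probabilities of wrapping in the $x$ direction, in some direction, and in all three are $R^{(x)}$, $R^{(a)}$ and $R^{(3)}$.
- The mean size $C_1=\langle\mathcal C_1\rangle$ of the largest cluster.
- The ratios $Q_1=\langle\mathcal C_1^2\rangle/\langle\mathcal C_1\rangle^2$ and $Q_2=\langle\mathcal S_2^2\rangle/\langle3\mathcal S_2^2-2\mathcal S_4\rangle$, where $\mathcal S_k$ is the sum of the $k$th powers of the cluster sizes.
- The cluster density $\rho_L=\langle\mathcal N_c\rangle/V$, where $\mathcal N_c$ counts the clusters. Its limit is $\rho_\infty=\langle1/|\mathcal C(0)|\rangle_{\mathbb Z^3}$.
- The covariance $g=p(1-p)\,dR^{(x)}/dp$ of the wrapping indicator and the number of open bonds.

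On $\mathbb Z^3$, let $\pi_p(r)$ be the probability that the origin is connected to distance $\lfloor r\rfloor$, with $\pi_p(0)=1$. Put $\pi=\pi_{p_c}$ and $W(r,R)=P(B(0,r)\leftrightarrow\partial B(0,R))$. Let $q_p(w,\ell)$ be the probability that the tube $[0,\ell]\times[-w,w]^2$ is crossed lengthwise.

Besides the Harris and BK inequalities [13], we use two recent results.

**Critical estimates** (Ref. [12], Theorem 1.1). There are $0<\kappa\le a<1$ and an integer $K_0$ such that
$$\pi(R)/\pi(r)\ge c(r/R)^a,\qquad W(r,R)\le C(r/R)^\kappa\qquad(1\le r\le R),\tag{1}$$
$$P\big(0\leftrightarrow x\text{ in }B(0,K_0n)\big)\ge c\,\pi(n)^2\qquad(n\le|x|\le2n).\tag{2}$$
The proof in Ref. [12] uses an annulus estimate from a companion paper listed there as in preparation. Our Theorems 1–3 and Eq. (13) inherit this dependence, through Eqs. (1) and (2) only.

Since $\pi$ decreases, Eq. (2) also holds for $|x|\le n$. By Eq. (1), $\pi(n)\le Cn^{-\kappa}$, the values of $\pi$ at comparable arguments are comparable, and
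$$\sum_{k\le n}\pi(k)\le Cn\pi(n),\qquad\sum_{x\in B(0,n)}\pi(|x|/3)^j\le Cn^3\pi(n)^j\quad(j=1,2).\tag{3}$$

**Path inequality** (Ref. [11], Theorem 2). Consider a finite graph with independent bonds of arbitrary probabilities in $[0,1]$. Let $X,A,T$ be vertex sets with $X\cap A=\emptyset$. If every fixed path $\gamma$ from $X$ to $A$ satisfies $P(\gamma\leftrightarrow T)\ge h$, then
$$P(X\leftrightarrow A,\ X\not\leftrightarrow T)\le(1-h)^{1/3}P(X\leftrightarrow A).\tag{4}$$
Here $\gamma$ is a set of vertices, and its bonds need not be open. The result is stated in Ref. [11] for a single source vertex, and Eq. (4) follows by contracting $X$. In particular, $P(X\leftrightarrow T)\ge\frac h3P(X\leftrightarrow A)$.

## III. Percolation threshold

**Theorem 1.** At $p=p_c$,
$$c\le R^{(3)}\le R^{(x)}-c,\qquad R^{(x)}+c\le R^{(a)}\le1-c .$$

For any one of the three wrapping probabilities, let $p_L(s)$ be the value of $p$ at which it equals $s$. Theorem 1 gives $p_L(c)\le p_c\le p_L(1-c)$.

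**Theorem 2.** There is $\alpha>0$ such that, for every $s\in(0,1)$,
$$|p_L(s)-p_c|\le C(s)\,L^{-\alpha}.$$

### A. Gluing and blocking

For vertices $x,y$ and a set $T$, in any subgraph of $\mathbb Z^3$,
$$P_p(x\leftrightarrow T,\,y\leftrightarrow T)\le t_xt_y+\pi_p(|x-y|/2)\,(t_x+t_y),\qquad t_x=P_p(x\leftrightarrow T).\tag{5}$$
Indeed, if $x\not\leftrightarrow y$, the two connections are disjoint. Otherwise three disjoint branches, possibly trivial, join one vertex to $x$, $y$ and $T$. One of the first two reaches distance $|x-y|/2$, and the remaining two join the other vertex to $T$. The BK inequality gives Eq. (5).

The next two lemmas follow the second-moment argument of Ref. [12]. Gluing of this type was postulated in Ref. [14], and a proof for annuli is sketched in Ref. [12]. We need a version that allows frozen bonds. Put $K=3+6K_0$.

**Lemma 1.** Any two fixed paths $\gamma,\gamma'\subset B(z,3n)$ of diameter at least $n$ satisfy $P(\gamma\leftrightarrow\gamma'\text{ in }B(z,Kn))\ge c$.

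*Proof.* All connections are taken in $B(z,Kn)$. A path of diameter at least $n$ contains vertices $u_0,\dots,u_n$ with $|u_i-u_j|\ge|i-j|$. Let $Z$ count those connected to a set $T$. Equations (3) and (5) give $\langle Z^2\rangle\le\langle Z\rangle^2+Cn\pi(n)\langle Z\rangle$, so
$$P(Z>0)\ge\frac{\langle Z\rangle}{\langle Z\rangle+Cn\pi(n)}.$$
First take the $u_i$ on $\gamma$ and $T=\{v\}$, with $v\in B(z,3n)$. By Eq. (2), $\langle Z\rangle\ge cn\pi(n)^2$, and hence $P(v\leftrightarrow\gamma)\ge c\pi(n)$. Now take the $u_i$ on $\gamma'$ and $T=\gamma$. Then $\langle Z\rangle\ge cn\pi(n)$, which proves the claim. ∎

**Lemma 2.** There is $\delta>0$ with the following property. Let $G$ be a finite subgraph of $\mathbb Z^3$ with independent bonds. Suppose it contains all bonds of $B(z,Kn)$, each with probability at least $p_c$. Let $X$ and $Y$ avoid $B(z,2n)$.

(i) If $T$ contains a path of diameter at least $n$ in $B(z,3n)$, then $P(X\leftrightarrow T)\ge\delta\,P(X\leftrightarrow B(z,n))$.

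(ii) $P(X\leftrightarrow Y)\ge\delta\,P(X\leftrightarrow B(z,n))\,P(Y\leftrightarrow B(z,n))$.

*Proof.* Every path from $X$ to $B(z,n)$ has a subpath of diameter at least $n$ in $B(z,2n)$. So (i) follows from Lemma 1 and Eq. (4). By (i) with source $Y$, every such path is connected to $Y$ with probability at least $c\,P(Y\leftrightarrow B(z,n))$. Equation (4) with $T=Y$ now gives (ii). ∎

We take $\delta$ smaller than the constant in Lemma 1. Part (i) moves a target box $B(z,n)$ by up to $3n$ along an axis, at the cost of a factor $\delta$.

In the tube of half-width $Kn$, Lemma 1 connects $B(-ne_1,n)$ to $B(3ne_1,n)$. Moving the second box along the axis gives
$$q_{p_c}(Kn,\ell)\ge\delta^{\ell/n+2}.\tag{6}$$

**Lemma 3.** Fix $\epsilon\in(0,1)$. Let $N_\epsilon$ be the largest number of bond-disjoint open paths of diameter at least $\epsilon L$ in $\mathbb T_L$. At $p_c$, we have $P(N_\epsilon=0)\ge c(\epsilon)$ and $\langle N_\epsilon\rangle\le C(\epsilon)$.

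*Proof.* Put $R=\lfloor\epsilon L/4\rfloor$. By Eq. (1) there is $r\ge cR$ with $W(r,R)\le1/2$. Cover the torus by $k\le C(\epsilon)$ boxes of radius $r$. Each of the paths crosses one of the $k$ corresponding annuli. The Harris inequality gives $P(N_\epsilon=0)\ge2^{-k}$, and the BK inequality gives $\langle N_\epsilon\rangle\le k\sum_{j\ge1}2^{-j}$. ∎

### B. Wrapping at the threshold

**Proposition 1.** Fix $\epsilon\in(0,1/10]$. At $p_c$, with probability at least $c(\epsilon)$, an open closed path winds in the $x$ direction inside the tube $\{|x_2|,|x_3|\le\epsilon L\}$ of $\mathbb T_L$.

The idea is to freeze a piece of thin tube that has exactly one crossing cluster, and then to join the two ends of that cluster around the torus.

*Proof.* **Choice of the piece.** For $n\ge1$, put $w=Kn$, $u=2Kw$ and $q_j=q_{p_c}(w,2ju)$. By Eq. (1), $q_j\le W(w,2ju)\le1/4$ for $j\ge j_0$. By Eq. (6), $q_j\ge e^{-Cj}$. Both $j_0$ and $C$ are independent of $n$.

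If $q_{j+1}\le2q_j^2$ for all $j_0\le j<j_0+k$, then $2q_{j_0+k}\le2^{-2^k}$. This contradicts the lower bound once $k$ is a large constant. Hence there is a constant $J$ such that, for each $n$, some $j<J$ satisfies
$$q_{j+1}-q_j^2\ge q_{j+1}/2\ge c.\tag{7}$$
Take $n=\lfloor\epsilon L/(4JK^2)\rfloor$, this value of $j$, and $\ell=2ju$. Then $\ell+2u\le L$, $Kw\le\epsilon L$ and $L/w\le C(\epsilon)$.

**One cluster with two extensions.** Let $H=[0,\ell]\times[-w,w]^2$, and let $\omega_H$ be the configuration of its bonds. Let $\mathcal U$ be the event that exactly one cluster of $\omega_H$ crosses $H$ lengthwise, and call this cluster $\mathcal K$. On $\mathcal U$, define two events in $\mathbb Z^3$:

- $E_+$: $\mathcal K$ is connected to the plane $x_1=\ell+u$ in $[0,\ell+u]\times[-w,w]^2$.
- $E_-$: $\mathcal K$ is connected to the plane $x_1=-u$ in $[-u,\ell]\times[-w,w]^2$.

Suppose that an open path crosses $[-u,\ell+u]\times[-w,w]^2$, and that $H$ has no two disjoint crossings. Then $\mathcal U$ holds. By its first visit to $x_1=\ell$ the path has crossed $H$, so it has met $\mathcal K$, and $E_-$ holds. The reversed path gives $E_+$.

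The two events are independent given $\omega_H$. With $h_\pm=P(E_\pm\mid\omega_H)$, the BK inequality and Eq. (7) give
$$\langle\mathbf 1_{\mathcal U}\,h_+h_-\rangle\ge q_{j+1}-q_j^2\ge c.\tag{8}$$

**Closing the loop.** Fix $\omega_H\in\mathcal U$. Form a graph $G\subset\mathbb Z^3$ from three parts:

- the tube $H$, frozen in the state $\omega_H$;
- its translate $H+Le_1$, frozen in the same state;
- the remaining bonds of $[\ell,L]\times[-Kw,Kw]^2$, which are critical.

The critical bonds project to distinct bonds of $\mathbb T_L$ outside $H$. So $G$ has the law of a part of the periodic lift of the torus configuration, conditioned on $\omega_H$.

Let $X=\mathcal K$, $Y=\mathcal K+Le_1$, $z=(\ell+u)e_1$ and $z'=(L-u)e_1$. In $G$,
$$P(X\leftrightarrow B(z,w))\ge h_+,\qquad P(Y\leftrightarrow B(z',w))\ge h_- .$$
Every box of radius $Kw$ centered on the axis between $z$ and $z'$ consists of critical bonds and avoids $X$ and $Y$. We may therefore use Lemma 2 at scale $w$. Part (i) moves the target from $z$ to $z'$ in at most $L/w$ steps, and part (ii) at $z'$ gives
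$$P(X\leftrightarrow Y)\ge\delta^{L/w+1}h_+h_- .$$
If $X\leftrightarrow Y$, each vertex of $\mathcal K$ is connected to its own translate by $Le_1$. This connection projects to the required closed path. Averaging over $\omega_H$ and using Eq. (8) completes the proof. ∎

*Proof of Theorem 1.* Proposition 1 gives $R^{(x)}\ge c$, and the Harris inequality gives $R^{(3)}\ge(R^{(x)})^3$. Nothing wraps when $N_{1/4}=0$, so Lemma 3 gives $R^{(a)}\le1-c$.

Now take $\epsilon=1/10$ in Proposition 1. Require in addition that the bonds outside the tube contain no open path of diameter at least $L/4$. This event is independent of the bonds in the tube, has probability at least $P(N_{1/4}=0)$, and excludes wrapping in the $y$ and $z$ directions. So wrapping in the $x$ direction alone has probability at least $c$, and by symmetry so does wrapping in the $y$ direction alone. These two events give the two gaps. ∎

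### C. Convergence of the estimates

Write $R=R^{(x)}$ and $S_p(n)=\sum_{k<n}\pi_p(k)$. Choose a plane $x_1=\text{const}$ uniformly at random and explore the clusters that meet it. This determines whether wrapping in the $x$ direction occurs.

A bond is inspected only if one of its ends is connected to the plane. Since $S_p(N)/N$ decreases, the probability of this is at most
$$r_p\le C\,S_p(N)/N\qquad\text{for every }1\le N\le L/4.$$
The decision-tree inequalities of Refs. [15,16] give
$$R(1-R)\le C\,r_p\,\frac{dR}{dp},\qquad p(1-p)\frac{dR}{dp}\le\sqrt{3Vr_p}.\tag{9}$$
For $p\le p_c$, Eq. (3) gives $r_p\le C\pi(L)$. Above $p_c$ we shall show that either $r_p$ is still small or wrapping is almost certain.

Let $\mathsf Q(w,A)$ denote the statement $q_p(w,Aw)\ge1/2$. The variance and symmetry argument in the next lemma is taken from Ref. [11] and Lemma 3.2 of Ref. [12]. We repeat it because we need it away from $p_c$.

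**Lemma 4.** For every integer $A\ge1$ there is $\eta\in(0,1)$ such that, for all $p\ge p_c$ and $n\ge4A$,
$$S_p(n)\le(1+\eta)\,n\,\pi_p(n)\quad\Longrightarrow\quad\mathsf Q(3n,A).\tag{10}$$

*Proof.* **Variance.** Put $m=\lfloor n/(4A)\rfloor$. Consider a fixed path from a vertex $v$ to distance $m$, and let $u_i$ be its first vertex at distance $i$, for $0\le i\le m$. Let $E_i=\{u_i\leftrightarrow\partial B(u_i,n)\}$ and $Y=\sum_i\mathbf 1_{E_i}$.

With $t=\lfloor|i-j|/3\rfloor$, independence in disjoint boxes gives $P_p(E_i\cap E_j)\le\pi_p(t)^2$. The hypothesis gives $\pi_p(n/4)\le8\pi_p(n)$. So Eq. (5), with $T$ the complement of $B(v,n/2)$, also gives $P_p(E_i\cap E_j)\le C\pi_p(t)\pi_p(n)$.

Use the first bound when $\pi_p(t)\le2\pi_p(n)$, and the second otherwise. In both cases
$$\operatorname{Cov}(\mathbf 1_{E_i},\mathbf 1_{E_j})\le C\pi_p(n)\,[\pi_p(t)-\pi_p(n)].$$
For fixed $i$, each $t$ occurs at most six times. Summing and using the hypothesis gives $\operatorname{Var}Y\le CA\eta\,\langle Y\rangle^2$.

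**Prescribed exits.** For each $i$, prescribe one of the 24 quarter-faces $F_i$ of $B(u_i,n)$. Let $D$ be the event that no $u_i$ is connected to its $F_i$ in $B(u_i,n)$.

For decreasing events $F$, put $\Delta_i(F)=P_p(F)-P_p(F\mid E_i)$. This is nonnegative by the Harris inequality. Applying that fact to $F\cup F'$ gives $\Delta_i(F\cap F')\le\Delta_i(F)+\Delta_i(F')$.

Take 24 images of $D$ under lattice symmetries that fix $u_i$ and carry $F_i$ to each quarter-face in turn. Their intersection excludes $E_i$. Hence $P_p(D)^{24}\le24\Delta_i(D)$. Multiplying by $P_p(E_i)$ and summing,
$$P_p(D)^{24}\langle Y\rangle\le24\big\langle\mathbf 1_D(\langle Y\rangle-Y)\big\rangle\le24\sqrt{\operatorname{Var}Y}.$$
Thus $P_p(D)\le\zeta:=(CA\eta)^{1/48}$.

**Steering.** Work in a sufficiently long piece of the tube of half-width $3n$. Let $X$ be the segment from $0$ to $-me_1$, and for $1\le j\le4A$ put
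$$T_j=\{\,j(n-m)\le x_1\le j(n+m),\ \ |x_2|,|x_3|\le n+jm\,\}.$$
For $j<4A$ and a path from $X$ to $T_j$, choose the $u_i$ starting from its end in $T_j$. Choose each $F_i$ on the forward face, extending from its center toward the axis in both transverse coordinates. Then $F_i\subset T_{j+1}$, and $B(u_i,n)$ lies in the tube.

The path therefore misses $T_{j+1}$ with probability at most $\zeta$. In the same way, $X$ misses $T_1$ with probability at most $\zeta$. By Eq. (4), $P_p(X\not\leftrightarrow T_{4A})\le4A\zeta^{1/3}$, which is at most $1/2$ for small $\eta$. Since $4A(n-m)\ge3An$, the lemma follows. ∎

**Lemma 5.** There are $A_0$ and $c_0>0$ such that, for $p\ge p_c$ and $A\ge A_0$, the statement $\mathsf Q(w,A)$ implies $\mathsf Q(Aw,A')$ for all integers $1\le A'\le e^{c_0A}$.

*Proof.* Put $n=\lfloor Aw/7\rfloor$. Let $z_j=4n(j,0,0)$ for even $j$ and $z_j=4n(j,1,1)$ for odd $j$, and put $Z_j=B(z_j,n)$. We work in a long piece of the tube of half-width $Aw$. We claim that every path $\gamma\subset B(z_j,2n)$ of diameter at least $n$ satisfies
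$$P_p(\gamma\not\leftrightarrow Z_{j+1})\le e^{-cA}.\tag{11}$$

Name the coordinates $\xi,\xi',\xi''$ so that $\gamma$ extends at least $n$ in $\xi$. Put $d=3Kw$ and $k=\lfloor n/(2d)\rfloor\ge cA$. Choose $u_1,\dots,u_k\in\gamma$ whose $\xi$ coordinates differ by at least $d$. From $u_i$, draw a route with three straight legs:

1. change $\xi'$ to $\xi'(z_{j+1})+id$;
2. change $\xi''$ to $\xi''(z_{j+1})$;
3. change $\xi$ to $\xi(z_{j+1})$.

Each leg has length between $n$ and $7n$. The endpoint $v_i$ satisfies $B(v_i,w)\subset Z_{j+1}$.

The $Kw$-neighborhoods of different routes are disjoint and lie in the tube. Indeed, their first two legs are separated in $\xi$. A third leg is separated from the other second and third legs in $\xi'$, and from all first legs in $\xi''$.

By $\mathsf Q(w,A)$, the boxes of radius $w$ at the ends of a leg are connected along it with probability at least $1/2$. Apply Lemma 2(ii) at the two corners, and then Lemma 2(i) at $u_i$. It follows that $B(v_i,w)$ is connected to $\gamma$ inside the $i$th neighborhood with probability at least $\delta^3/8$. Independence gives Eq. (11).

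The box $Z_0$ contains a path as in Eq. (11), and every path from $Z_0$ to $Z_j$ ends with one. So Eq. (4) gives $P_p(Z_0\not\leftrightarrow Z_j)\le je^{-cA/3}$. Taking $j=\lfloor e^{cA/3}/2\rfloor$ proves the lemma. ∎

Enlarge $A_0$ so that $\lceil c_0^{-1}\ln A\rceil\le\sqrt A$ for $A\ge A_0$. Fix the value of $\eta$ that Lemma 4 gives for $A=A_0$.

**Lemma 6.** There is $\epsilon\in(0,1)$ with the following property. If $p\ge p_c$ and the hypothesis of Eq. (10) holds for some $n\in[4A_0,L^\epsilon]$, then $1-R(p)\le e^{-L}$.

*Proof.* Lemma 4 gives $\mathsf Q(3n,A_0)$. Starting from $L$, iterate the map $A\mapsto\lceil c_0^{-1}\ln A\rceil$ until the value is at most $A_0$. Apply Lemma 5 along this sequence in reverse order. This gives $\mathsf Q(w,L)$ for some $w\le Cn(\ln L)^2\le L^{2\epsilon}$.

Let $G$ be the tube $[1,L-1]\times[-Kw,Kw]^2$, together with the two bonds that attach $0$ and $Le_1$ to it. Its bonds project to distinct bonds of the torus.

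Put $y_k=(K+1)ke_1$. The origin is connected in $G$ to $B(y_1,1)$ with probability at least $p_c^K$. For $k<k'\le\min(2k,w)$, Lemma 2(i) replaces the target $B(y_k,k)$ by $B(y_{k'},k')$ at the cost of a factor $\delta^{K+1}$. Hence $P_p(0\leftrightarrow B(y_w,w))\ge cw^{-C}$, and the same bound holds at the other end.

By $\mathsf Q(w,L)$, the two boxes of radius $w$ are connected with probability at least $1/2$. Two applications of Lemma 2(ii) give $P_p(0\leftrightarrow Le_1\text{ in }G)\ge cw^{-2C}$, and this event implies wrapping.

The torus contains $cL^2/w^2$ disjoint translates of $G$. Therefore $1-R\le\exp(-cL^2w^{-2-2C})$, which is at most $e^{-L}$ when $\epsilon$ is small. ∎

*Proof of Theorem 2.* Suppose that $p\ge p_c$ and $R(p)<1-e^{-L}$, and put $N=\lfloor L^\epsilon\rfloor$. By Lemma 6, the hypothesis of Eq. (10) fails for all $n\in[4A_0,N]$. Hence
$$S_p(n+1)\le S_p(n)\Big[1+\frac1{(1+\eta)n}\Big]$$
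in this range, and $S_p(N)\le CN^{1/(1+\eta)}$.

Put $\alpha=\min\{\kappa,\ \epsilon\eta/(1+\eta)\}$. We have shown that $r_p\le CL^{-\alpha}$ whenever $R(p)<1-e^{-L}$, on either side of $p_c$. By Eq. (9),
$$\frac d{dp}\ln\frac R{1-R}\ge cL^\alpha$$
at all such $p$. Theorem 1 says that $\ln[R/(1-R)]$ is bounded at $p_c$. Integrating between $p_c$ and $p_L(s)$ proves the theorem for $R^{(x)}$.

The other two cases follow from $R\le R^{(a)}\le3R$ and $1-R\le1-R^{(3)}\le3(1-R)$. ∎

## IV. Results at $p_c$

### A. Largest cluster, ratios and exponents

**Theorem 3.** Put $M=L^3\pi(L)$. At $p_c$,
$$cM\le C_1\le CM,\qquad1+c\le Q_1\le C,\qquad\tfrac13+c\le Q_2\le1-c,$$
$$c/\pi(L)\le g\le C\sqrt M .$$

The moment estimates below are of the kind used for boxes in Refs. [8,12].

*Proof.* The bounds on $g$ follow from Eq. (9), Theorem 1 and $r_{p_c}\le C\pi(L)$.

**Moments.** Arms in disjoint boxes give $P(x\leftrightarrow y)\le\pi(|x-y|/3)^2$. Let $\mathcal S_2^\epsilon$ count the connected ordered pairs at distance at most $\epsilon L$. By Eqs. (1) and (3), for fixed $\epsilon$ and large $L$,
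$$\langle\mathcal S_2\rangle\le CM^2,\qquad\langle\mathcal S_2^\epsilon\rangle\le C\epsilon^{3-2a}M^2\le C\epsilon M^2.\tag{12}$$

Suppose that $k\ge3$ vertices are connected. Take a minimal open tree joining them, and attach a formal leaf at each. Some two of these leaves, say $x$ and $y$, hang from the same branching vertex. One of their branches reaches distance $|x-y|/2$, and it is disjoint from a tree joining the other $k-1$ vertices.

The BK inequality and Eq. (3) then give $\langle\mathcal S_k\rangle\le C_kM\langle\mathcal S_{k-1}\rangle$. Hence $\langle\mathcal S_4\rangle\le CM^4$. Another use of BK gives $\langle\mathcal S_2^2\rangle\le\langle\mathcal S_2\rangle^2+\langle\mathcal S_4\rangle\le CM^4$.

**A large cluster in a box.** Put $n=\lfloor L/(20K)\rfloor$ and $U=B(0,Kn)$. Let $Z$ count the pairs in $B(0,n)$ that are at distance at least $n$ and are connected in $U$. By Eq. (2), $\langle Z\rangle\ge cM^2$.

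Let $F$ be the event that the bonds of $U$ contain a cluster of more than $tM$ sites. Outside $F$ we have $Z\le t^2M^2N_{1/(40K)}$, and always $Z\le\mathcal S_2$. By Lemma 3 and the Cauchy–Schwarz inequality,
$$cM^2\le Ct^2M^2+CM^2P(F)^{1/2}.$$
So $P(F)\ge c$ for a small fixed $t$. Since $\mathcal C_1^2\le\mathcal S_2$, this proves the bounds on $C_1$ and the upper bound on $Q_1$. It also gives $\langle\mathcal S_4\rangle\ge cM^4$.

**The ratios.** On the decreasing event $D=\{N_\epsilon=0\}$ we have $\mathcal C_1^2\le\mathcal S_2^\epsilon$. The Harris inequality and Eq. (12) give $\langle\mathcal C_1^2\mid D\rangle\le C\epsilon M^2$. For a small fixed $\epsilon$, this implies $\langle\mathcal C_1\mid D\rangle\le C_1/2$. Hence $\operatorname{Var}\mathcal C_1\ge P(D)\,C_1^2/4$, and $Q_1\ge1+c$.

Finally, require $F$ both in $U$ and in $U+\lfloor L/2\rfloor e_1$. Require also that the bonds outside these boxes contain no open path of diameter at least $L/4$. The three events are independent, and together they produce two distinct clusters of more than $tM$ sites. Thus $\langle\mathcal S_2^2-\mathcal S_4\rangle\ge cM^4$.

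The ratio $\lambda=\langle\mathcal S_4\rangle/\langle\mathcal S_2^2\rangle$ therefore lies in $[c,1-c]$, and $Q_2=1/(3-2\lambda)$. ∎

If $C_1=L^{y_h+o(1)}$ and $g=L^{y_t+o(1)}$, Theorem 3 gives $3-y_h\le y_t\le y_h/2$. Exponent inequalities of this type appear in Ref. [17]. The estimates of Ref. [5] give $0.477\le1.141\le1.261$.

### B. Excess number of clusters

The excess number $b_L=V(\rho_L-\rho_\infty)$ was introduced by Ziff, Finch and Adamchik, and measured in three dimensions by Lorenz and Ziff [18]. Let $\mathcal N_w$ be the number of wrapping clusters.

**Theorem 4.** For bond percolation on any periodic lattice and at any $p$,
$$b_L\ge\langle\mathcal N_w\rangle\ge R^{(a)}.$$
On the SC lattice at $p_c$,
$$c\le b_L\le C.\tag{13}$$

*Proof.* The first part uses a standard property of supermodular functions and does not depend on Eqs. (1) and (2).

The torus $\mathbb T_{mL}$ covers $\mathbb T_L$ with degree $m^3$. Group its bonds into classes with the same projection. Let $k(S)$ be the number of clusters when $S$ is the set of open bonds. The increment $k(S\cup\{e\})-k(S)$ is nondecreasing in $S$.

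Fix a class $\{e_1,\dots,e_{m^3}\}$ and a set $S$ of other bonds. Let $d_i$ be the increment caused by adding $e_i$ to $S\cup\{e_1,\dots,e_{i-1}\}$. Every subset $I$ of the class satisfies
$$k(S\cup I)\le k(S)+\sum_{e_i\in I}d_i .$$
When the bonds of the class are independent, the right side has mean $k(S)+p\sum_id_i$. This is exactly the mean of $k$ when they all share one state.

Treating the classes in turn, we find that the periodic lift of a configuration on $\mathbb T_L$ has on average at least $m^3V\rho_{mL}$ clusters. A nonwrapping cluster has $m^3$ lifts. A wrapping cluster with winding vector $v\ne0$ has at most $m^2|v|$ lifts, because each lift is invariant under translation by $Lv$. Dividing by $m^3$ and letting $m\to\infty$ gives $\langle\mathcal N_c-\mathcal N_w\rangle\ge V\rho_\infty$, as claimed.

The lower bound in Eq. (13) now follows from Theorem 1. For the upper bound, write $\rho_L=\langle1/|\mathcal C(0)|\rangle_{\mathbb T_L}$. Clusters of the origin that do not reach distance $\lfloor L/4\rfloor$ contribute equally on $\mathbb T_L$ and on $\mathbb Z^3$. Summing the remaining contribution over all sites counts each large cluster at most once. So $b_L\le\langle N_{1/5}\rangle\le C$ by Lemma 3. ∎

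The inequality $b_L\ge R^{(a)}$ applies to all four bond models of Ref. [5]. The measured values there are $0.675(1)$ and $0.460\,02(2)$.

## V. Summary

Starting from Eqs. (1), (2) and (4), we have shown for SC bond percolation that the wrapping probabilities are nontrivial at $p_c$, and that the threshold estimates they give converge as a power of $L$ at every level. The excess cluster number and the dimensionless ratios are also nontrivial. Table I compares these results with the simulations.

**Table I.** Monte Carlo results and present bounds.

| Quantity | Monte Carlo [5] | Present |
|---|---|---|
| $R^{(3)},\ R^{(x)},\ R^{(a)}$ | $0.080\,46(4),\ 0.257\,80(6),\ 0.460\,02(2)$ | separated from 0, 1 and each other |
| Width of the window | $L^{-y_t}$, $y_t=1.141\,3(15)$ | at most $CL^{-\alpha}$ |
| $C_1$ | $L^{y_h}$, $y_h=2.522\,93(10)$ | comparable to $L^3\pi(L)$ |
| Excess number | $0.675(1)$ | $R^{(a)}\le b_L\le C$ |

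We have not proved that these quantities have limits, or that the limits are universal. Apart from the first part of Theorem 4, the other seven models of Ref. [5] also remain open, since the inputs we use are stated for bond percolation and, in the case of Eqs. (1) and (2), only for the SC lattice.
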